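\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\muess}{\widehat{\mu}^{\mathrm{ess}}}
\DeclareMathOperator{\codim}{codim}

\title[Optimal bounds for obstruction indices]{Optimal bounds for the obstruction indices\\ of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M10; Secondary 13D40, 14M25, 11G50}
\keywords{Obstruction index, algebraic interpolation, complete intersection, Hilbert function, toric variety, successive minima}

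\begin{document}

\begin{abstract}
We show that an irreducible subvariety of $\PP^N$ of codimension $c$ and degree $d$ lies in a complete intersection of codimension $c$ and degree $O_N(d^{\kappa})$, where $\kappa=(\frac12+\frac13+\dots+\frac1c)+\frac1c$. This exponent is optimal, already for toric varieties. This answers a question of Philippon and Sombra, positively in codimension at most $2$ and negatively from codimension $3$ on. We also prove that the optimal constant in the local interpolation theorem of Chardin and Philippon is $N!$, and we give a version of that theorem with heights.
\end{abstract}

\maketitle

\section*{Introduction and results}

B\'ezout's theorem bounds the degree of a variety in terms of the degrees of its equations. Algebraic interpolation is the converse problem: given the variety, find equations whose degrees are as small as B\'ezout's theorem allows. The least possible degrees are called obstruction indices. They occur in the zero estimates of transcendence theory and in the known and conjectured lower bounds for the generalized Lehmer and Bogomolov problems, see \cite{AD03}, \cite{PS08b}. They are also a tool in incidence geometry \cite{Wal20}, \cite{TYZ26}.

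Let $K$ be an infinite perfect field. A \emph{variety} is a reduced and $K$-irreducible closed subscheme of $\PP^N=\PP^N_K$. Let $X$ be a variety of dimension $n$ and codimension $c=N-n\ge1$. We write $I(X)_D$ for the space of forms of degree $D$ vanishing on $X$, and $B_D(X)$ for the set of their common zeros. For $1\le i\le c$, the \emph{global} and \emph{local obstruction indices} of $X$ are
\begin{align*}
\omega_i(X)&:=\min\{D:\ \text{every component of $B_D(X)$ has codimension}\ge i\},\\
\delta_i(X)&:=\min\{D:\ \text{every component of $B_D(X)$ containing $X$ has codimension}\ge i\}.
\end{align*}
The product $\omega_1(X)\cdots\omega_c(X)$ is the least degree of a complete intersection scheme of codimension $c$ containing $X$ (Lemma~\ref{basic}).

The interpolation theorem of M.~Chardin and P.~Philippon \cite{CP99}, as reformulated in \cite[\S~II]{PS08a}, says that
\begin{equation}\label{CP}
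\deg(X)\le\delta_1(X)\cdots\delta_c(X)\le C(N)\deg(X).
\end{equation}
See also the work of M.~Walsh \cite{Wal20}, where the $\delta_i$ are called partial degrees. For toric varieties, Philippon and M.~Sombra identified the $\delta_i$ with the successive minima of a lattice and deduced \eqref{CP} from Minkowski's second theorem. They then asked whether \eqref{CP} holds for the global indices \cite[end of \S~II]{PS08a}: \emph{does every variety lie in a complete intersection of the same dimension and of degree at most $C(N)\deg(X)$?} They singled out the toric case and asked for an explicit description of the $\omega_i$ there.

A comparison of Hilbert functions, as in \cite{Cha89} and \cite[\S~3]{Som97}, gives $\omega_i(X)\le N\deg(X)^{1/(c-i+1)}$. This bounds the product of the $\omega_i$ with the exponent $1+\frac12+\dots+\frac1c$, whereas the question asks for the exponent $1$. Our main result is that the exact exponent is
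$$
\kappa(c):=\frac1c+\sum_{l=2}^{c}\frac1l .
$$
Thus $\kappa(1)=\kappa(2)=1$, $\kappa(3)=7/6$, $\kappa(4)=4/3$, and $\kappa(c)$ grows like $\log c$.

\begin{thm}\label{main}
{\rm(a)} Every variety $X\subset\PP^N$ of dimension $n$ and codimension $c$ satisfies
$$
\omega_1(X)\cdots\omega_c(X)\le N^c\Big(\frac{N!}{n!}\deg(X)\Big)^{\kappa(c)}.
$$

{\rm(b)} For $c\ge2$ there is $\varepsilon(c)>0$ such that, for every $n\ge1$, there are geometrically irreducible varieties of dimension $n$, codimension $c$ and arbitrarily large degree with
$$
\omega_1(X)\cdots\omega_c(X)\ge\varepsilon(c)\deg(X)^{\kappa(c)}.
$$
They can be chosen to be smooth rational curves when $n=1$. They can be chosen to be toric when $c=3$ or $n\ge(c-1)(c+4)/2$.

{\rm(c)} For all $n\ge1$ and $c\ge3$, the quotient $\omega_1(X)\cdots\omega_c(X)/\deg(X)$ is unbounded on the toric varieties of dimension $n$ and codimension $c$.
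\end{thm}

For instance, the monomial curve of $\PP^4$ with exponents $0,\,1,\,q^3,\,q^6,\,q^6+q^4+q^2$ has degree at most $2q^6$, and every complete intersection curve containing it has degree greater than $q^7/4$.

\medskip

In \S~\ref{local} we show that the Hilbert function of a variety of dimension $m$, divided by $\binom{D+m}{m}$, is non-decreasing in $D$. This leads to a short proof of \eqref{CP} in a sharp form.

\begin{thm}\label{localthm}
Every variety $X\subset\PP^N$ of dimension $n$ and codimension $c$ satisfies
$$
\prod_{i=1}^{c}\big(\delta_i(X)+N-i\big)\le\frac{N!}{n!}\deg(X).
$$
\end{thm}

So \eqref{CP} holds with $C(N)=N!$. This constant is the best possible over $\QQ$, and also over $\CC$ when $N\ge3$ (Example~\ref{sharpconstant}). The theorem extends to all varieties the bound $(N+1)^{c}\deg(X)$ proved for toric ones in \cite[Prop.~0.1]{PS08a}. The gap $N!$ between the two sides of \eqref{CP} is the same as in Minkowski's second theorem. F.~Ambro and A.~Ito \cite{AI20} found the same gap for a different set of invariants, the successive Seshadri minima of a line bundle.

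\medskip

In \S\S~\ref{global}--\ref{optimal} we determine how large each global index can be, given the local ones. For real numbers $1\le d_1\le\dots\le d_c$ put
$$
\theta_i(d_1,\dots,d_c):=\max\Big\{d_i,\ \min_{i\le j\le c}(d_1\cdots d_j)^{1/(j-i+2)}\Big\}.
$$

\begin{thm}\label{profile}
{\rm(a)} For every variety $X\subset\PP^N$ of codimension $c$ and $1\le i\le c$,
$$
\delta_i(X)\le\omega_i(X)\le N\,\theta_i(\delta_1(X),\dots,\delta_c(X)).
$$

{\rm(b)} Let $c\ge2$ and let $1\le d_1\le\dots\le d_c$ be powers of $2$. There is a toric variety $X$ of codimension $c$ and dimension $(c-1)(c+4)/2$ such that, for all $i$,
$$
d_i\le\delta_i(X)\le c^2d_i\qquad\text{and}\qquad\omega_i(X)\ge\tfrac12\,\theta_i(d_1,\dots,d_c).
$$
\end{thm}

Up to constants, the $c$ bounds in (a) are therefore attained simultaneously by toric varieties, whatever the sizes of the local indices. The proof of (b) uses a formula for the global indices of a toric variety (Proposition~\ref{formula}), which is the description asked for in \cite{PS08a}.

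\medskip

In \S~\ref{heights} we take $K=\QQ$ and control the heights of the equations as well. Let $\muess(X)$ be the infimum of the $\mu$ such that the algebraic points of Weil height at most $\mu$ are Zariski dense in $X$. For a non-zero form $f$ with integer coefficients, let $h(f)$ be the logarithm of the largest absolute value of a coefficient.

\begin{thm}\label{arith}
Let $X\subset\PP^N_\QQ$ be a variety of codimension $c$ and put $D_i:=2N^i\delta_i(X)$. There are forms $f_i\in I(X)_{D_i}$ with integer coefficients such that $X$ is a component of $Z(f_1,\dots,f_c)$ and
$$
h(f_i)\le D_i\,\muess(X)+3N\log(D_i+1)\qquad\text{for }i=1,\dots,c.
$$
\end{thm}

This yields a converse to the arithmetic B\'ezout theorem (Corollary~\ref{converse}). All these results concern interpolation; they give no new lower bound in the Lehmer or Bogomolov problems. The proofs do not use \cite{CP99}, and \S~\ref{heights} can be read directly after \S~\ref{local}.

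\tableofcontents

\renewcommand{\thesection}{\Roman{section}}

\section{Generalities on obstruction indices}\label{general}

We write $Z(f_1,\dots,f_s)$ for the zero set of a family of forms, and
$$
H_X(D):=\dim_K\big(K[x_0,\dots,x_N]/I(X)\big)_D
$$
for the Hilbert function of $X$. The set of $a\in\NN^{m+1}$ with $a_0+\dots+a_m=D$ is denoted $\NN^{m+1}_D$. When $X$ is understood we write $B_D$, $\omega_i$, $\delta_i$, and we put $\Delta_j:=\delta_1\cdots\delta_j$ and $\Delta_0:=1$.

The sets $B_D$ decrease from $B_0=\PP^N$ to $X$. Hence both sequences of indices are non-decreasing, $1\le\delta_i\le\omega_i$, and $\delta_1=\omega_1$. If $Y$ is a variety, then
\begin{equation}\label{sandwich}
X\subset Y\subset B_D(X)\quad\Longrightarrow\quad I(Y)_t=I(X)_t\ \text{ for }0\le t\le D.
\end{equation}

\begin{lem}\label{basic}
{\rm(a)} The minimum of $\deg(f_1)\cdots\deg(f_c)$, over the forms $f_1,\dots,f_c\in I(X)$ with $\codim Z(f_1,\dots,f_c)=c$, is $\omega_1\cdots\omega_c$.

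{\rm(b)} There are varieties $\PP^N=Y_0\supset Y_1\supset\dots\supset Y_c=X$ with $\codim(Y_j)=j$ and $\deg(Y_j)\le\Delta_j$.
\end{lem}

\begin{proof}
(a) Order such forms by increasing degree. The first $i$ of them define a set of codimension $i$ which contains $B_{\deg(f_i)}$, so $\deg(f_i)\ge\omega_i$. Conversely, suppose that $Z(f_1,\dots,f_{i-1})$ has pure codimension $i-1$. None of its components lies in $B_{\omega_i}$. As $K$ is infinite, some $f_i\in I(X)_{\omega_i}$ vanishes on none of them, and we continue by induction.

(b) The variety $Y_{j-1}$ contains $X$ and has codimension $j-1$, so some $f\in I(X)_{\delta_j}$ does not vanish on it. Take for $Y_j$ a component of $Y_{j-1}\cap Z(f)$ containing $X$ and apply B\'ezout's theorem.
\end{proof}

\begin{rem}\label{cones}
Let $X'\subset\PP^{N+1}$ be the cone over $X$, defined by the same equations. Then $B_D(X')$ is the cone over $B_D(X)$, so $X'$ has the same degree, codimension and indices as $X$. If instead we embed $X$ in $\PP^{N+1}$ by repeating a coordinate, the degree is unchanged and the global indices become $1,\omega_1,\dots,\omega_c$. Both operations preserve toric varieties.
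\end{rem}

\section{Hilbert functions and local indices}\label{local}

Chardin \cite{Cha89} proved that a variety $Y$ of dimension $m$ satisfies $H_Y(D)\le\deg(Y)\binom{D+m}{m}$. We need the following strengthening. Its proof reads the Hilbert function on initial monomials, as in the construction of Okounkov bodies \cite{Oko96}, and ends with a double count like the one behind the local LYM inequality of extremal set theory.

\begin{prop}\label{monotone}
Let $Y\subset\PP^N$ be a variety of dimension $m$. For all $D\ge0$,
\begin{equation}\label{growth}
(D+1)\,H_Y(D+1)\ge(D+m+1)\,H_Y(D).
\end{equation}
Thus $H_Y(D)/\binom{D+m}{m}$ is non-decreasing in $D$, with limit $\deg(Y)$.
\end{prop}

\begin{proof}
Extend scalars to $\Kbar$. The Hilbert function is unchanged, and $Y$ stays reduced and of pure dimension $m$ because $K$ is perfect. Put $e:=\deg(Y)$. By Bertini's theorem we can choose coordinates so that $Z(x_1,\dots,x_m)$ meets $Y$ transversally in $e$ smooth points $p_1,\dots,p_e$, at none of which $x_0$ vanishes. The homogeneous coordinate ring $R$ of $Y$ is then a finite torsion-free module of rank $e$ over $T:=\Kbar[x_0,\dots,x_m]$.

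The functions $t_j:=x_j/x_0$, for $1\le j\le m$, are local coordinates at each $p_k$. Expanding $f/x_0^D$ at these points gives a linear map
$$
R_D\longrightarrow\Kbar[[t_1,\dots,t_m]]^{e},\qquad f\longmapsto\widehat f=(\widehat f_1,\dots,\widehat f_e).
$$
We claim that if $f\ne0$, then some $\widehat f_k$ has order at most $D$.

Let $y^e+\sigma_1y^{e-1}+\dots+\sigma_e$ be the characteristic polynomial of multiplication by $f$ on $R\otimes_T\mathrm{Frac}(T)$. Since $f$ is homogeneous and integral over the normal ring $T$, we have $\sigma_l\in T_{lD}$. The finite map $Y\to\PP^m$ is \'etale over the point $t=0$, with fibre $\{p_1,\dots,p_e\}$. Hence $\sigma_l(1,t)$ is, up to sign, the $l$-th elementary symmetric function of $\widehat f_1,\dots,\widehat f_e$. If all the $\widehat f_k$ have order greater than $D$, then $\sigma_l(1,t)$ has order greater than $lD$ and degree at most $lD$, so it is zero. Then $f^e=0$, and $f=0$ since $R$ is reduced. This proves the claim.

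Label by $(k,a)$ the monomial $t^a$ in the $k$-th component, and order these labels by $|a|$, then lexicographically by $a$, then by $k$. The \emph{initial monomial} of $\widehat f$ is the smallest one occurring in it. By the claim, it satisfies $|a|\le D$ for $f\in R_D\setminus\{0\}$. Completing $a$ by $a_0:=D-|a|$, the initial monomials of these $f$ form a set
$$
E_D\subset\{1,\dots,e\}\times\NN^{m+1}_D,
$$
and $\#E_D=H_Y(D)$ by Gaussian elimination.

For $0\le j\le m$, multiplication by $x_j$ shows that adding $1$ to $a_j$ maps $E_D$ injectively into $E_{D+1}$. Therefore
$$
(D+m+1)\,\#E_D=\sum_{j=0}^m\sum_{(k,a)\in E_D}(a_j+1)\le\sum_{j=0}^m\sum_{(k,b)\in E_{D+1}}b_j=(D+1)\,\#E_{D+1}.
$$
This is \eqref{growth}. The value of the limit is the definition of the degree.
\end{proof}

Applied to the varieties $Y_j\supset X$ of Lemma~\ref{basic}, the proposition gives
\begin{equation}\label{upper}
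H_X(D)\le\Delta_j\binom{D+N-j}{N-j}\qquad\text{for }0\le j\le c\text{ and }D\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{localthm}]
For $1\le i\le c+1$ put
$$
m_i:=N-i+1,\qquad\rho_i(D):=H_X(D)\Big/\binom{D+m_i}{m_i}.
$$
Let $i\le c$. By the definition of $\delta_i$, the set $B_{\delta_i-1}$ has a component $Y\supset X$ of dimension at least $m_i$. By \eqref{sandwich}, $H_X$ and $H_Y$ agree up to degree $\delta_i-1$. So \eqref{growth} shows that $\rho_i$ is non-decreasing on $\{0,\dots,\delta_i-1\}$. By Proposition~\ref{monotone} for $X$ itself, $\rho_{c+1}(D)\le\deg(X)$ for all $D$.

Put $q_i:=\rho_i(\delta_i-1)$ for $i\le c$, and $q_{c+1}:=\deg(X)$. No non-zero form of degree $\delta_1-1$ vanishes on $X$, so $q_1=1$. As the $\delta_i$ are non-decreasing, we get for $1\le i\le c$
\begin{equation}\label{step}
q_{i+1}\ge\rho_{i+1}(\delta_i-1)=\frac{\delta_i-1+m_i}{m_i}\,\rho_i(\delta_i-1)=\frac{\delta_i+N-i}{N-i+1}\,q_i.
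\end{equation}
The product of these $c$ inequalities is the theorem.
\end{proof}

Since $\Delta_j^{1/j}\le\Delta_c^{1/c}$ and $N!/n!\le N^c$, we obtain the following statement. The bound of \cite{CP99} has $N4^{N-1}$ in place of $N$, see \cite[\S~II]{PS08a}.

\begin{cor}
The varieties of Lemma~\ref{basic}(b) satisfy $\deg(Y_j)^{1/j}\le N\deg(X)^{1/c}$ for $1\le j\le c$.
\end{cor}

\begin{exmpl}\label{sharpconstant}
Let $K=\QQ$, fix $D$, and let $F$ be a number field of degree $e:=\binom{D+N}{N}$. Through its $e$ embeddings, $F^N$ is Zariski dense in $(\Qbar^N)^e$. The determinant of the values at $e$ points of the monomials of degree at most $D$ is a non-zero polynomial on this space. So it does not vanish at some $\alpha\in F^N$. The Galois orbit of $(1:\alpha)$ is a variety $X$ of dimension $0$ and degree $e$, with $\delta_i(X)\ge D+1$ for all $i$. Since $\prod_{i=1}^N(D+1+N-i)=N!\,e$, Theorem~\ref{localthm} is an equality for $X$. As $D\to\infty$, the quotient $\Delta_N/\deg(X)$ tends to $N!$.

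Now let $K=\CC$ and $N\ge3$. A general rational curve $X\subset\PP^N$ of degree $d\ge N$ has maximal rank, which means that $H_X(D)=\min\{\binom{D+N}{N},\,dD+1\}$ for all $D$, see \cite{Hir81}, \cite{BE85}, \cite{BE87}. For $d=\lceil\binom{D+N}{N}/D\rceil$ this gives $\delta_1(X)>D$, while $D^{N-1}\sim N!\,d$. So here too $N!$ cannot be replaced in \eqref{CP} by a smaller constant.
\end{exmpl}

\section{Excess components and global indices}\label{global}

The two kinds of indices differ because $B_D$ may have large components that do not contain $X$. Any $m$-dimensional variety $W\subset B_D$ gives $H_X(D)\ge H_W(D)\ge\binom{D+m}{m}$. The irreducibility of $X$ gains one dimension in this estimate. The proof uses the classical cone construction, as in \cite{Mum70}.

\begin{lem}\label{excess}
Let $W\subset B_D(X)$ be a variety of dimension $m$ that does not contain $X$. Then
$$
H_X(D)\ge\binom{D+m+1}{m+1}.
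$$
\end{lem}

\begin{proof}
Choose $p\in X(\Kbar)\setminus W(\Kbar)$. The union $C$ of the lines joining $p$ to $W$ is closed of dimension $m+1$. As $K$ is infinite, there are linear forms $\ell_0,\dots,\ell_{m+1}$ over $K$ without common zero on $C$. They are linearly independent, because any $m+1$ linear forms have a common zero on $C$.

The projection $\pi:=(\ell_0:\dots:\ell_{m+1})$ is finite on $C$ and injective on each line contained in $C$. Hence $\pi(W)$ is a hypersurface of $\PP^{m+1}$ that does not pass through $\pi(p)$. In the polynomial ring $A:=K[\ell_0,\dots,\ell_{m+1}]$ we thus have $I(W)\cap A=gA$, with $g$ irreducible and $g\notin I(X)$.

Suppose that the prime ideal $I(X)\cap A$ contains a non-zero form of degree $D$. Then it contains a form $f$ which is irreducible in $A$ and has degree at most $D$. This form vanishes on $B_D(X)\supset W$, so $g$ divides it. Then $f$ and $g$ are proportional, which contradicts $g\notin I(X)$. Therefore $A_D\cap I(X)=0$, and $H_X(D)\ge\dim A_D$.
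\end{proof}

\begin{proof}[Proof of Theorem~\ref{profile}(a)]
We may assume $\omega_i>\delta_i$, so that $i\ge2$. Put $D:=\omega_i-1$. The set $B_D$ has a component of dimension at least $N-i+1$, which does not contain $X$ because $D\ge\delta_i$. For $i\le j\le c$, Lemma~\ref{excess} and \eqref{upper} give
$$
\Delta_j\ge\binom{D+N-i+2}{N-i+2}\Big/\binom{D+N-j}{N-j}=\prod_{l=N-j+1}^{N-i+2}\frac{D+l}{l}\ge\Big(\frac{\omega_i}{N}\Big)^{j-i+2}.
$$
Hence $\omega_i\le N\Delta_j^{1/(j-i+2)}$ for all these $j$.
\end{proof}

It remains to bound the product of the $\theta_i$. Taking $j=i$ in their definition shows that $\theta_1=d_1$ and $\theta_2=d_2$.

\begin{lem}\label{harmonic}
For $1\le d_1\le\dots\le d_c$ we have
$$
\prod_{i=1}^c\theta_i(d_1,\dots,d_c)\le(d_1\cdots d_c)^{\kappa(c)},
$$
with equality when $d_1=\dots=d_c$.
\end{lem}

\begin{proof}
If all the $d_i$ equal $q$, then $\theta_1=q$ and $\theta_i=q^{c/(c-i+2)}$ for $i\ge2$. This gives the equality.

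We prove the inequality by induction on $c$. The cases $c=1$ and $d_c=1$ are clear. Otherwise let $u_i$ and $v_i$ be the logarithms of $d_i$ and $\theta_i$ in base $d_1\cdots d_c$, so that $\sum u_i=1$. Let $k\ge2$ be the largest index with $v_k=u_k$, and put
$$
a:=c-k+2,\qquad b:=k-1,\qquad s:=u_1+\dots+u_b .
$$
Then $a\ge2$ and $a+b-1=c$.

Since $v_k=u_k$, some $j\ge k$ satisfies
$$
(j-k+2)\,u_k\ge u_1+\dots+u_j\ge s+(j-k+1)\,u_k,
$$
so $s\le u_k$. We also have $s+(a-1)u_k\le1$. Hence $u_k\le(1-s)/(a-1)$ and $s\le1/a$.

For $i\le b$ we have $\theta_i(d_1,\dots,d_c)\le\theta_i(d_1,\dots,d_b)$, so $v_1+\dots+v_b\le\kappa(b)s$ by induction. For $i>k$ we have $v_i>u_i$, and the choice $j=c$ gives $v_i\le1/(c-i+2)$. Thus
$$
\sum_{i=1}^cv_i\le\kappa(b)\,s+\frac{1-s}{a-1}+\sum_{l=2}^{a-1}\frac1l\le\frac{\kappa(b)}{a}+\sum_{l=2}^{a}\frac1l .
$$
For the second inequality, note that the middle term is non-decreasing in $s$, because $\kappa(b)\ge1$. Finally $al\ge a+l-1$ for $l\ge1$, so
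$$
\frac{\kappa(b)}{a}=\frac1{ab}+\sum_{l=2}^b\frac1{al}\le\frac1c+\sum_{l=a+1}^{c}\frac1l .
$$
Altogether $\sum v_i\le\kappa(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Theorem~\ref{profile}(a) and Lemma~\ref{harmonic} give $\omega_1\cdots\omega_c\le N^c\Delta_c^{\kappa(c)}$, and Theorem~\ref{localthm} gives $\Delta_c\le\frac{N!}{n!}\deg(X)$.
\end{proof}

\section{Obstruction indices of toric varieties}\label{toric}

Let $\Gamma\subset\ZZ^{N+1}$ be a saturated submodule of rank $c$ contained in the hyperplane $b_0+\dots+b_N=0$, and let $\alpha\in(K^\times)^{N+1}$. The associated \emph{toric variety} $X\subset\PP^N$ is the closure of the translated subtorus defined by $x^b=\alpha^b$ for $b\in\Gamma$. It is geometrically irreducible of codimension $c$.

For $b\in\Gamma$ write $b=b_+-b_-$, where $b_+,b_-\in\NN^{N+1}$ have disjoint supports, and put $\deg(b):=\frac12\|b\|_1$. The space $I(X)_D$ is spanned by the monomial multiples of degree $D$ of the binomials $x^{b_+}-\alpha^bx^{b_-}$ \cite[Lem.~4.1]{Stu96}. Hence
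\begin{equation}\label{binomials}
B_D(X)=Z\big(x^{b_+}-\alpha^bx^{b_-}:\ b\in\Gamma,\ \deg(b)\le D\big).
\end{equation}

For a submodule $\Gamma'\subset\Gamma$, let $\lambda_k(\Gamma')$ be its $k$-th successive minimum for the norm $\deg$, with $\lambda_k(\Gamma')=\infty$ if $k$ exceeds the rank. For $J\subset\{0,\dots,N\}$, write $b_J:=(b_j)_{j\in J}$ and put
$$
\Gamma^J:=\{b\in\Gamma:\ b_J=0\},\qquad\nu_J:=\inf\{\deg(b):\ b\in\Gamma,\ b_J\in\NN^J\setminus\{0\}\},
$$
with $\inf\emptyset=\infty$. The first formula below is due to Philippon and Sombra \cite[\S~II]{PS08a}.

\begin{prop}\label{formula}
For $1\le i\le c$ we have $\delta_i(X)=\lambda_i(\Gamma)$ and
$$
\omega_i(X)=\max_{\#J<i}\ \min\big\{\nu_J,\ \lambda_{i-\#J}(\Gamma^J)\big\}.
$$
\end{prop}

\begin{proof}
For $J\subsetneq\{0,\dots,N\}$, let $O_J\subset\PP^N$ be the torus where exactly the coordinates indexed by $J$ vanish. Consider the binomial of $b\in\Gamma$ on $O_J$. If $b_J$ has entries of both signs, it vanishes identically. If $b_J\ne0$ and its non-zero entries have the same sign, it vanishes nowhere. If $b_J=0$, it gives the equation $x^b=\alpha^b$.

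By \eqref{binomials}, $B_D\cap O_J$ is therefore empty if $\nu_J\le D$. Otherwise it is a translate of an algebraic subgroup of $O_J$. In that case it has pure codimension $\#J+r$ in $\PP^N$, where $r$ is the rank of the set $\{b\in\Gamma^J:\deg(b)\le D\}$.

The generic point of $X$ lies in $O_\emptyset$, which gives the formula for $\delta_i$. Moreover $B_D$ has codimension at least $i$ if and only if every $J$ with $\#J<i$ satisfies $\nu_J\le D$ or $\lambda_{i-\#J}(\Gamma^J)\le D$.
\end{proof}

\begin{exmpl}\label{curve}
Let $q\ge2$ be an integer and let $X\subset\PP^4$ be the closure of the image of
$$
t\longmapsto\big(1:t:t^{q^3}:t^{q^6}:t^{q^6+q^4+q^2}\big).
$$
Its degree is $q^6+q^4+q^2\le2q^6$. The module $\Gamma$ consists of the $b\in\ZZ^5$ with sum zero such that
\begin{equation}\label{relation}
b_1+q^3b_2+(q^4+q^2)\,b_4=-q^6(b_3+b_4).
\end{equation}

Suppose that $\deg(b)\le q^2/2$, so that $|b_j|\le q^2/2$ for all $j$. The left side of \eqref{relation} is less than $q^6$ in absolute value, so both sides vanish. Then $q^2$ divides $b_1$, so $b_1=0$. Next $q^2+1$ divides $b_2$, so $b_2=0$, and $b=0$. Hence $\omega_2\ge\omega_1>q^2/2$.

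Now take $J=\{3,4\}$. The module $\Gamma^J$ is generated by $(q^3-1,-q^3,1,0,0)$, so $\lambda_1(\Gamma^J)=q^3$. If $b\in\Gamma$ and $b_J\in\NN^2\setminus\{0\}$, then $x^{b_+}$ has degree at least $q^6$ in $t$, while $x^{b_-}$ has degree at most $q^3\deg(b)$ in $t$. So $\nu_J\ge q^3$, and Proposition~\ref{formula} gives $\omega_3\ge q^3$. Thus
$$
\omega_1\omega_2\omega_3>\frac{q^7}{4}\ge\frac14\Big(\frac{\deg(X)}{2}\Big)^{7/6}.
$$
Geometrically, every hypersurface of degree less than $q^3$ through $X$ contains the plane $Z(x_3,x_4)$.
\end{exmpl}

\section{Optimality of the exponent}\label{optimal}

To make all the global indices large at once, we need integer matrices with small entries and no small vector in their kernel. The following construction packs the binary digits of several integers into $r$ words of $e$ digits.

\begin{lem}\label{packing}
Let $r\ge1$ and $0\le l_1,\dots,l_s\le e$ be integers with $l_1+\dots+l_s\le re$. There is an $r\times s$ matrix $(m_{kj})$ of non-negative integers such that
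\begin{enumerate}
\item $m_{kj}\le2^{e-l_j}$ and $m_{k1}\le1$ for all $k$ and $j$;
\item its kernel contains no $z\in\ZZ^s\setminus\{0\}$ with $|z_j|<2^{l_j}$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $L_j:=l_1+\dots+l_j$ and $L_0:=0$. If $z\in\ZZ^s$ satisfies $|z_j|<2^{l_j}$ for all $j$, then for every $t$
\begin{equation}\label{digits}
\Big|\sum_{j<t}2^{L_{j-1}}z_j\Big|\le\sum_{j<t}\big(2^{L_j}-2^{L_{j-1}}\big)<2^{L_{t-1}}.
\end{equation}
We argue by induction on $r$. Suppose first that $L_s\le e$, as is the case when $r=1$. Take $(2^{L_0},\dots,2^{L_{s-1}})$ as the first row and let the other rows be zero. By \eqref{digits}, the term of the last non-zero $z_t$ cannot be cancelled by the earlier ones.

Otherwise let $t$ be the least index with $L_t>e$. Then $t\ge2$ and $0<L_t-e\le l_t$. Take as the first row
$$
\big(2^{L_0},\dots,2^{L_{t-2}},\,2^{e-l_t},\,0,\dots,0\big).
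$$
The integers $L_t-e,\,l_{t+1},\dots,l_s$ have sum at most $(r-1)e$. Apply the induction hypothesis to them, and place the resulting matrix in the last $r-1$ rows and the columns $t,\dots,s$, with zeros to its left. Its entries in column $t$ are at most $1$, so (1) holds.

Let $z$ be an integer vector in the kernel with $|z_j|<2^{l_j}$ for all $j$. The first row and \eqref{digits} give $2^{e-l_t}|z_t|<2^{L_{t-1}}$, that is, $|z_t|<2^{L_t-e}$. The other rows then give $z_t=\dots=z_s=0$. The first row now gives $z_1=\dots=z_{t-1}=0$, as in the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profile}(b)]
Write $d_j=2^{a_j}$, $A_j:=a_1+\dots+a_j$ and $\theta_i:=\theta_i(d_1,\dots,d_c)$. For $3\le i\le c$ put
$$
e_i:=\Big\lfloor\min_{i-1\le j\le c}\frac{A_j}{j-i+2}\Big\rfloor .
$$
Compared with the definition of $\theta_i$, we have added the value $j=i-1$. This lowers the minimum only if $A_{i-1}<A_i/2$. In that case $A_i/2<a_i$ and $\theta_i=d_i$. So in all cases
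\begin{equation}\label{thetae}
\theta_i\le\max\{d_i,\,2^{e_i+1}\}.
\end{equation}

Fix $i$ and put $l_j:=\max\{e_i-a_j,0\}$ for $1\le j\le c$. If exactly $k$ of the $a_j$ are less than $e_i$, then $\sum_jl_j=ke_i-A_k$. This is at most $(i-2)e_i$, trivially if $k\le i-2$, and by the definition of $e_i$ otherwise. Lemma~\ref{packing} provides an $(i-2)\times c$ matrix whose entries in column $j$ lie between $0$ and $2^{e_i-l_j}\le d_j$. Append to it the opposite of the sum of its rows, and call $M_i$ the resulting $(i-1)\times c$ matrix.

Define $\gamma:\ZZ^c\to\ZZ^{N+1}$ by
$$
\gamma(z):=\Big(\big(z_j,\ (d_j-1)z_j,\ -d_jz_j\big)_{1\le j\le c},\ M_3z,\ \dots,\ M_cz\Big),
$$
where $N+1=3c+\binom c2-1$. The coordinates of $\gamma(z)$ have sum zero and include those of $z$. So $\Gamma:=\gamma(\ZZ^c)$ is saturated of rank $c$. Let $X$ be the associated toric variety, with $\alpha=(1,\dots,1)$. Its dimension is $N-c=(c-1)(c+4)/2$.

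The first $3c$ coordinates give
\begin{equation}\label{norm}
\deg(\gamma(z))\ge\sum_{j=1}^cd_j|z_j| .
\end{equation}
In particular $\deg(\gamma(z))<d_i$ forces $z_i=\dots=z_c=0$, so $\lambda_i(\Gamma)\ge d_i$. The image of the $j$-th basis vector has degree at most $d_j+\sum_{i=3}^c(i-2)d_j\le c^2d_j$, so $\lambda_i(\Gamma)\le c^2d_i$. By Proposition~\ref{formula}, this is the assertion on the local indices. It also gives $\omega_i(X)\ge d_i$, which settles the cases $i=1,2$.

Let $3\le i\le c$ and let $J$ index the $i-1$ coordinates of the block $M_iz$. These have sum zero, so $\nu_J=\infty$. If $\gamma(z)\in\Gamma^J$ has degree less than $2^{e_i}$, then $M_iz=0$, and $|z_j|<2^{e_i-a_j}\le2^{l_j}$ by \eqref{norm}. So $z=0$ by Lemma~\ref{packing}. Proposition~\ref{formula} gives $\omega_i(X)\ge\lambda_1(\Gamma^J)\ge2^{e_i}$, and we conclude by \eqref{thetae}.
\end{proof}

For curves we use a different construction.

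\begin{prop}\label{rational}
Let $c\ge2$ and $e\ge1$ be integers. There is a smooth rational curve $X\subset\PP^{c+1}$ of degree at most $ce$ with $\omega_1(X)\cdots\omega_c(X)\ge2^{-c}e^{\kappa(c)}$.
\end{prop}

\begin{proof}
For $2\le m\le c$, choose a linear subspace $W_m\subset\PP^{c+1}$ of dimension $m$ and put $D_m:=\lfloor e^{1/m}\rfloor$. In an affine chart of $W_m$ take a grid $S_m$, the product of $m$ subsets of $K$ with $D_m$ elements each. A form of degree less than $D_m$ that vanishes on $S_m$ vanishes on $W_m$. The set $S:=S_2\cup\dots\cup S_c$ has $s\le(c-1)e$ points.

Choose distinct points $u_p\in\PP^1(K)$ for $p\in S$, and a binary form $P$ of degree $s$ with these zeros. By Lagrange interpolation, there is a vector $\varphi_0$ of $c+2$ binary forms of degree $s+1$ sending each $u_p$ to $p$. Put $\varphi:=\varphi_0+P\psi$, where $\psi$ is a vector of $c+2$ binary linear forms.

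Let $\xi\subset\PP^1_{\Kbar}$ be a subscheme of length $2$. If $\xi$ consists of two of the $u_p$, then $\varphi$ embeds $\xi$ for every $\psi$. Otherwise $\varphi|_\xi$ is a pair of vectors in $\Kbar^{c+2}$, and as $\psi$ varies either both are arbitrary, or one is arbitrary and the other is fixed and non-zero. Their linear dependence is a condition of codimension $c+1\ge3$ on $\psi$, while the $\xi$ form a family of dimension $2$. So for general $\psi$, which we may take over $K$, the map $\varphi$ is an embedding. Its image $X$ has degree $s+1\le ce$, contains $S$, and does not lie in the hyperplane $W_c$.

For $D<D_m$ we have $W_m\subset B_D(X)$. Since $W_m$ has codimension $c+1-m$, this gives $\omega_{c+2-m}\ge D_m$. A non-zero form of least degree in $I(X)$ is irreducible. If its degree were less than $D_c$, it would be an equation of $W_c$, which is excluded. So $\omega_1\ge D_c$, and
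$$
\omega_1\cdots\omega_c\ge D_c\prod_{m=2}^cD_m\ge2^{-c}e^{\kappa(c)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
Three families reach the exponent $\kappa(c)$. The first consists of the curves of Proposition~\ref{rational}. The second, for $c=3$, consists of the monomial curves of Example~\ref{curve}. For the third, take $d_1=\dots=d_c=q$ in Theorem~\ref{profile}(b). Then $\deg(X)\le(c^2q)^c$ by Lemma~\ref{basic}(b), and $\omega_1\cdots\omega_c\ge2^{-c}q^{c\kappa(c)}$ by Lemma~\ref{harmonic}.

In each family the product of the indices is unbounded, so the degree is unbounded by part (a). Taking cones, as in Remark~\ref{cones}, gives all larger dimensions and proves (b). Applying both operations of that remark to Example~\ref{curve} proves (c).
\end{proof}

\begin{rem}
Irreducibility is needed for the upper bound. Take in $\PP^c$ a union of grids $S_1,\dots,S_c$ as above, in subspaces of dimensions $1,\dots,c$. This set has at most $ce$ points and satisfies $\omega_{c+1-m}\ge\lfloor e^{1/m}\rfloor$. So for reducible sets the exponent $1+\frac12+\dots+\frac1c$ cannot be lowered.
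\end{rem}

We do not know the exact exponent for toric varieties when $c\ge4$ and $n<(c-1)(c+4)/2$, in particular for monomial curves. It lies between $7/6$ and $\kappa(c)$.

\section{Interpolation with heights}\label{heights}

In this section $K=\QQ$. For a subspace $V\subset\QQ^M$, let $h(V)$ be the logarithm of the covolume of $V\cap\ZZ^M$. We use two standard facts.

First, suppose that $V\otimes\Qbar$ is defined by independent linear equations with algebraic coefficients. By duality and Hadamard's inequality, $h(V)$ is at most the sum of the heights of these equations, taken with the Euclidean norm at the archimedean places \cite[Ch.~I]{Sch91}. Second, by Siegel's lemma in the form of E.~Bombieri and J.~Vaaler \cite[Thm.~1]{BV83}, a non-zero $V$ contains a non-zero integer vector $g$ with $\log\|g\|_\infty\le h(V)/\dim(V)$.

Imposing the vanishing conditions at points of small height is a device used by F.~Amoroso and S.~David \cite{AD03}. Section~\ref{local} supplies the lower bound for Hilbert functions that allows us to repeat it $c$ times.

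\begin{proof}[Proof of Theorem~\ref{arith}]
Suppose that $f_1,\dots,f_{i-1}$ have been chosen so that all the components $W_1,\dots,W_s$ of $Z(f_1,\dots,f_{i-1})$ containing $X$ have dimension $m:=N-i+1$. For $i=1$ the only one is $\PP^N$. Put $D:=D_i$. By B\'ezout's inequality, $s\le D_1\cdots D_{i-1}\le D^N$.

Let $W$ be one of these components. We have $H_W\ge H_X$. So Proposition~\ref{monotone} and \eqref{step} give
$$
\frac{H_W(D)}{\binom{D+m}{m}}\ge\frac{H_W(\delta_i-1)}{\binom{\delta_i-1+m}{m}}\ge q_i\ge\frac{\Delta_{i-1}}{N^{i-1}} .
$$
On the other hand, \eqref{upper} with $j=i$ gives
$$
\frac{H_X(D)}{\binom{D+m}{m}}\le\Delta_i\,\frac{m}{D+m}\le\frac{N\Delta_i}{D}=\frac{\Delta_{i-1}}{2N^{i-1}} .
$$
Thus $M:=H_W(D)$ is at least twice $e:=H_X(D)$.

Choose $M$ monomials of degree $D$ forming a basis modulo $I(W)$. Let $V\subset\QQ^M$ be the space of their linear combinations that vanish on $X$. It has codimension $e$ and dimension at least $e$.

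For $\mu>\muess(X)$, the points of height at most $\mu$ form a Galois-stable set which is Zariski dense in $X$. So $V\otimes\Qbar$ is defined by evaluation at $e$ such points, and each of these equations has height at most $D\mu+\frac12\log M$. We have $M\le(D+1)^N$, and letting $\mu$ tend to $\muess(X)$ we get
$$
h(V)\le e\Big(D\,\muess(X)+\frac N2\log(D+1)\Big).
$$
Siegel's lemma gives a form $g_W\in I(X)_D\setminus I(W)$ with integer coefficients and $h(g_W)\le D\,\muess(X)+\frac N2\log(D+1)$.

For each $k$, the vectors $a\in\QQ^s$ with $\sum_la_lg_{W_l}\in I(W_k)$ form a proper subspace. A union of $s$ proper subspaces does not contain $\{0,\dots,s\}^s$. Choose $a$ in this grid outside the union, and put $f_i:=\sum_la_lg_{W_l}$. This form vanishes on no $W_k$, so the components of $Z(f_1,\dots,f_i)$ containing $X$ have dimension $N-i$. Its height satisfies
$$
h(f_i)\le D\,\muess(X)+\frac N2\log(D+1)+2\log s\le D\,\muess(X)+3N\log(D+1).
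$$
After $c$ steps, $X$ is a component of $Z(f_1,\dots,f_c)$.
\end{proof}

Let $\widehat h(X)$ be the normalized height of $X$, summed over its geometric components. The theorem of successive minima of S.-W.~Zhang \cite{Zha95} gives $\muess(X)\le\widehat h(X)/\deg(X)$. With Theorem~\ref{localthm} we obtain:

\begin{cor}\label{converse}
There is a constant $C'(N)$ such that the forms of Theorem~\ref{arith} satisfy
$$
D_1\cdots D_c\le C'(N)\deg(X),\qquad D_1\cdots D_c\sum_{i=1}^c\frac{h(f_i)}{D_i}\le C'(N)\big(\widehat h(X)+\deg(X)\big).
$$
\end{cor}

The two left-hand sides are the main terms of the geometric and arithmetic B\'ezout bounds for the components of $Z(f_1,\dots,f_c)$ of codimension $c$. So for every variety over $\QQ$ there is a system of equations for which these bounds recover $\deg(X)$ and $\widehat h(X)+\deg(X)$, up to a factor depending only on $N$.

\end{document}
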